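\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\w}{\wedge}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Sharp and generic stabilities of balanced structures]{A sharp criterion for local stability of balanced structures, and generic stability without $\p\db$-lemma}
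\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G05; Secondary 32Q60, 53C15, 53C55}
\keywords{Deformations of complex and almost complex structures, balanced metrics, positive currents}

\begin{abstract}
We prove that a balanced structure on a compact manifold of real dimension $2n$ stays balanced under all small deformations, integrable or not, if and only if every exact $(2n-1)$-form is the differential of an $(n-1,n-1)$-form. On complex manifolds this condition is strictly weaker than the mild $\p\db$-lemma in the stability theorem of Rao--Wan--Zhao, and the deformation need only be small in a H\"older norm. For $n\geq3$ we show that generically no hypothesis is needed. In a H\"older topology of small exponent, the stably balanced structures are open and dense among all almost complex structures, and any compact family can be perturbed so that all of its fibers are balanced.
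\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Small deformations of a compact K\"ahler manifold are K\"ahler, by Kodaira--Spencer \cite{KS}. The same statement for \emph{balanced} metrics, that is, positive $(1,1)$-forms $\omega$ with $d(\omega^{n-1})=0$ in complex dimension $n$, already fails on the Iwasawa manifold \cite{AB}. Rao--Wan--Zhao restored it under a hypothesis on the reference fiber alone. They say that the \emph{$(n-1,n)$-th mild $\p\db$-lemma} holds if $\p\xi$ is $\p\db$-exact for every $(n-2,n)$-form $\xi$.

\begin{theorem}[{\cite[Theorem 1.5]{RWZ}}]\label{rwz}
If a compact balanced complex manifold $X_0$ satisfies the $(n-1,n)$-th mild $\p\db$-lemma, then in any differentiable family of complex manifolds through $X_0$ the fibers $X_t$ are balanced for small $t$.
\end{theorem}

This paper has two aims: to replace the hypothesis by a necessary and sufficient one, and to remove all hypotheses for generic deformations. Both can be achieved once non-integrable deformations are admitted. So let $M$ be a compact connected manifold of real dimension $2n\geq4$, without boundary. We call an almost complex structure $J$ on $M$ \emph{balanced} if it has a positive $(1,1)$-form $\omega$ with $d(\omega^{n-1})=0$; the term \emph{semi-K\"ahler} is also in use.

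\begin{definition}\label{dlemma}
We say that $J$ satisfies the \emph{$(n-1,n-1)$-th $d$-lemma}, or briefly the \emph{$d$-lemma}, if every exact real $(2n-1)$-form on $M$ is the differential of a real $(n-1,n-1)$-form. A balanced $J$ which satisfies the $d$-lemma is called \emph{stably balanced}.
\end{definition}

The name is justified by our first result, in which $\|\cdot\|_\gamma$ is the H\"older $C^{0,\gamma}$-norm.

\begin{theorem}\label{mainA}
Let $J$ be a balanced almost complex structure on $M$ and let $0<\gamma<1$. The following are equivalent:
\begin{enumerate}
\item $J$ satisfies the $(n-1,n-1)$-th $d$-lemma;
\item every almost complex structure $J'$ with $\|J'-J\|_\gamma$ small enough is balanced;
\item in every smooth family $J_t$ of almost complex structures with $J_0=J$, the structure $J_t$ is balanced for small $t$.
\end{enumerate}
If they hold, then all $J'$ with $\|J'-J\|_\gamma$ small enough are stably balanced. Moreover, a given balanced metric $\omega$ of $J$ extends to balanced metrics $\omega'$ of the nearby $J'$, which vary smoothly in smooth families and satisfy
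\[
\|\omega'^{\,n-1}-\omega^{n-1}\|_\gamma\leq C\|J'-J\|_\gamma .
\]
If they fail, then there is a smooth family $J_t$, $|t|<t_0$, with $J_0=J$ in which no $J_t$ with $t\neq0$ is balanced.
\end{theorem}

On a complex manifold the mild $\p\db$-lemma is equivalent to the $d$-lemma together with the weak $\p\db$-lemma of Fu--Yau (Observation \ref{split}), and it is strictly stronger than the $d$-lemma (Example \ref{uv}). Thus Theorem \ref{mainA} strengthens Theorem \ref{rwz} for integrable families as well. When the $d$-lemma fails, Proposition \ref{first} gives a sufficient condition involving only the first derivative of the family.

In the second main result the given fibers need not be balanced, no $\p\db$-lemma is assumed, and the parameter is not required to be small.

\begin{theorem}\label{mainB}
Let $n\geq3$ and $0<\gamma\leq\frac1{100n}$. Let $J_t$ be any smooth family of almost complex structures on $M$, parametrized by a compact connected manifold $B$, possibly with boundary. Let $B_0\subset B$ be a closed set, possibly empty, over which $J_t$ is stably balanced. Then for every $\delta>0$ there is a smooth family $J'_t$ such that
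\[
\sup_{t\in B}\|J'_t-J_t\|_\gamma<\delta,\qquad J'_t=J_t\ \text{ for }t\in B_0,
\]
and $J'_t$ is stably balanced for every $t\in B$.
\end{theorem}

The two theorems together give:

\begin{corollary}\label{generic}
Let $n\geq3$ and $0<\gamma\leq\frac1{100n}$. In the space of smooth almost complex structures on $M$ with the $C^{0,\gamma}$-topology, the interior of the set of balanced structures is exactly the set of stably balanced ones, and it is dense.
\end{corollary}

For instance, every compact complex manifold of dimension at least three, including the Hopf and Calabi--Eckmann manifolds, is a H\"older limit of balanced almost complex manifolds. The range $n\geq3$ is optimal: for $n=2$ a balanced metric is a symplectic form, and $S^1\times S^3$ has none.

Let us compare these results with earlier ones. For integrable families, stability was proved by Wu \cite{Wu} under the $\p\db$-lemma. Weaker cohomological conditions were introduced by Fu--Yau \cite{FY} and Angella--Ugarte \cite{AU}, and Theorem \ref{rwz} was extended to $p$-K\"ahler and transversely $p$-K\"ahler structures in \cite{RWZ2,RZ}. First-order necessary conditions for extending a given balanced metric are due to Sferruzza \cite{Sf} and, for almost complex families, to Hind--Medori--Tomassini \cite{HMT}. For recent work on K\"ahler stability beyond small deformations see Liu--Shen \cite{LS} and Chen--Zheng \cite{CZ}. When $n=2$ the $d$-lemma is automatic, and Theorem \ref{mainA} reduces to the known openness of the almost K\"ahler condition; compare \cite{Do}. The closest antecedent of Theorem \ref{mainB} that we know is Mayther's $h$-principle for closed stable $(2n-2)$-forms \cite{Ma}, which provides balanced structures in each homotopy class when $n\geq3$. Staying near a given $J$ is a different problem, since the admissible forms are then confined to a proper convex cone.

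We now outline the proofs. Theorem \ref{mainA} rests on a Neumann series, in the spirit of the iteration methods of \cite{LRY,RWZ}, and on an explicit destabilizing family. The same series gives a uniform estimate for the currents which obstruct stably balanced structures, in the duality of Sullivan \cite{Su} and Michelsohn \cite{Mi}. For Theorem \ref{mainB} we run many thin tubes of surfaces through $M$, in a fine net of directions, and we change $J$ so that the nearly complex ones become complex. As $2n\geq6$, the tubes can be chosen disjoint; this device is modelled on the Mikado flows of Daneri--Sz\'ekelyhidi \cite{DS}. An obstruction current for the new structure is non-negative on these tubes. Its regularization then tames $J$, up to a small error, and Stokes' theorem for its top power shows that the current vanishes.

We do not claim that the $d$-lemma is necessary when only integrable deformations are allowed, and the structures $J'_t$ in Theorem \ref{mainB} are in general not integrable. We have not settled the case $\gamma=0$ of Theorem \ref{mainA}, nor density in the $C^\infty$-topology (Conjecture \ref{conj}). The exponent $\frac1{100n}$ has not been optimized.

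\medskip
\noindent\textbf{Notation.} Almost complex structures are smooth and induce a fixed orientation of $M$. Norms refer to a fixed Riemannian metric, or to the Euclidean one in a chart. We write $A^k$ for the smooth real $k$-forms. A \emph{$2$-current} is a continuous linear functional on $A^{2n-2}$; by de Rham's theorem it is exact if and only if it vanishes on closed forms. In degrees $2$ and $2n-2$, let $J$ act on all arguments of a form and put
\[
P_J=\tfrac12(1+J),\qquad Q_J=\tfrac12(1-J).
\]
Then $P_J$ projects onto type $(1,1)$ and type $(n-1,n-1)$, respectively, and $P_J\beta\w\Psi=\beta\w P_J\Psi$. Forms in the image of $Q_J$ are called \emph{anti-invariant}. We use the pointwise fact \cite{Mi} that a positive $(n-1,n-1)$-form is the $(n-1)$-th power of a unique positive $(1,1)$-form, which depends smoothly on it. The constants $C,c>0$ may change from line to line.

\section{Stability of balanced structures with $(n-1,n-1)$-th $d$-lemma}

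In this section $J$ is any almost complex structure on $M$, and $0<\gamma<1$ is fixed.

\subsection{The $(n-1,n-1)$-th $d$-lemma and examples}

Let $A^-=Q_JA^{2n-2}$ and
\[
D=Q_Jd:A^{2n-3}\longrightarrow A^-.
\]
The symbol of $D$ at a real covector $\xi\neq0$ is surjective. Indeed, a linear functional which kills its image is given by an anti-invariant $2$-form $b=\sigma+\bar\sigma$ with $\xi\w b=0$, where $\sigma$ has type $(2,0)$. Then $b\w b=0$, and the $(2,2)$-part of this equation gives $\sigma\w\bar\sigma=0$, so $b=0$.

Hence $DD^*$ is elliptic. Let $\cH\subset A^-$ be its finite-dimensional kernel, $H$ the orthogonal projection onto $\cH$, and $G$ the Green's operator. Then $A^-=\operatorname{im}D\oplus\cH$ orthogonally, and $R=dD^*G$ is a classical pseudo-differential operator of order $0$ with exact values, satisfying
\begin{equation}\label{hodge}
Q_JR=1-H\quad\text{on }A^-.
\end{equation}
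Denote by $V(J)$ the space of exact anti-invariant real $2$-forms.

\begin{lemma}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item[(a)] $J$ satisfies the $d$-lemma;
\item[(b)] $V(J)=0$;
\item[(c)] there is a linear map $L:\cH\to A^{2n-2}$ with $dL=0$ and $Q_JL=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a), every $(2n-2)$-form is the sum of a closed form and an $(n-1,n-1)$-form. An element of $V(J)$ pairs to zero with both, so (b) holds.

Assume (b), and let $Z\subset A^{2n-2}$ be the space of closed forms. Since $Q_JZ\supset\operatorname{im}D$, we have $Q_JZ=\operatorname{im}D\oplus\cH'$ with $\cH'\subset\cH$. Let $h\in\cH$ be orthogonal to $\cH'$. The functional $\Psi\mapsto(Q_J\Psi,h)_{L^2}$ is given by a smooth $2$-form, and it vanishes on $Z$ and on $(n-1,n-1)$-forms. So it lies in $V(J)$, and $h=0$. Thus $\cH'=\cH$, which is (c).

Under (c), the form $\Psi-(R+LH)Q_J\Psi$ has type $(n-1,n-1)$ by \eqref{hodge}, and its differential is $d\Psi$. This is (a).
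\end{proof}

If $n=2$ and $\beta=\sigma+\bar\sigma\in V(J)$, then $0=\int\beta^2=2\int\sigma\w\bar\sigma$. So the $d$-lemma always holds in this case.

A complex manifold satisfies the \emph{$(n-1,n)$-th weak $\p\db$-lemma} \cite{FY} if $\db\psi$ is $\p\db$-exact whenever $\psi$ is a real $(n-1,n-1)$-form and $\db\psi$ is $\p$-exact.

\begin{observation}\label{split}
A compact complex manifold satisfies the $(n-1,n)$-th mild $\p\db$-lemma if and only if it satisfies both the weak one and the $d$-lemma.
\end{observation}

\begin{proof}
The mild lemma clearly implies the weak one. Write $\Psi\in A^{2n-2}$ as $\xi+\psi+\bar\xi$, with $\xi$ of type $(n-2,n)$ and $\psi$ of type $(n-1,n-1)$. If $\p\xi=\p\db\eta$, then $d\xi=-d\p\eta$ and $d\Psi=d(\psi-\p\eta-\overline{\p\eta})$. This gives the $d$-lemma.

Conversely, given $\xi$, the $d$-lemma provides a real $(n-1,n-1)$-form $\psi$ with $d(\xi+\bar\xi)=d\psi$. Hence $\p\xi=\db\psi$, which is $\p\db$-exact by the weak lemma.
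\end{proof}

\begin{example}\label{uv}
Ugarte--Villacampa \cite[Example 3.7]{UV} give a family $I_\lambda$, $0\leq\lambda<1$, of balanced complex structures on the Iwasawa manifold which violate the weak $\p\db$-lemma for $\lambda\neq0$. The structure $I_0$ is abelian and so satisfies the mild one \cite[Section 3.1]{RWZ}. By Observation \ref{split} and the openness in Theorem \ref{mainA}, for small $\lambda>0$ the complex structure $I_\lambda$ is stably balanced, although it does not satisfy the mild $\p\db$-lemma.
\end{example}

\subsection{Obstruction equation and construction of power series}

If $J$ satisfies the $d$-lemma, let $L$ be as in Lemma \ref{equiv}(c). Otherwise let $L$ be the inclusion of $\cH$. In both cases
\[
S=R+LH:A^-\longrightarrow A^{2n-2}
\]
satisfies $Q_JS=1$, and in the first case its values are closed. Being a classical pseudo-differential operator of order $0$, it is bounded on every $C^{j,\gamma}$ \cite[Chapter 13, \S8]{Ta}. To correct a form $\Psi$ to one of type $(n-1,n-1)$ for another structure $J'$, we solve for $\rho\in A^-$ the equation
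\begin{equation}\label{obs}
Q_{J'}(\Psi-S\rho)=0.
\end{equation}

\begin{proposition}\label{series}
There are $\delta_0,C>0$ such that, if $\|J'-J\|_\gamma<\delta_0$ and $\Psi\in A^{2n-2}$, then \eqref{obs} has a smooth solution with
\[
\|\rho\|_\gamma+\|S\rho\|_\gamma\leq C\|Q_{J'}\Psi\|_\gamma .
\]
The solution varies smoothly when $J'$ varies in a smooth family.
\end{proposition}

\begin{proof}
Put $K=Q_J(Q_J-Q_{J'})S=1-Q_JQ_{J'}S$. For small $\delta_0$ its norm on $C^{0,\gamma}$ is at most $\frac12$. So
\[
\rho=\sum_{j=0}^\infty K^jQ_JQ_{J'}\Psi
\]
converges in $C^{0,\gamma}$ and satisfies the estimate. The form $u=Q_{J'}(\Psi-S\rho)$ has $Q_Ju=0$ and $Q_{J'}u=u$. Hence $u=(Q_{J'}-Q_J)u$, and $u=0$ if $\delta_0$ is small.

The operator $K$ is classical of order $0$, and its principal symbol has norm at most $C\|J'-J\|_{C^0}<1$. Thus $1-K$ is elliptic. By elliptic regularity it is invertible on every $C^{j,\gamma}$, and $\rho$ is smooth. In a smooth family, $1-K$ depends smoothly on the parameter as an operator on each $C^{j,\gamma}$, and then so does its inverse.
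\end{proof}

\subsection{Obstruction currents}

Let $\cC(J)$ be the cone of exact $2$-currents $\beta$ such that $\langle\beta,\Omega\rangle\geq0$ for all positive $(n-1,n-1)$-forms $\Omega$, and hence for all semi-positive ones. It contains $V(J)$. The following is a variant of Michelsohn's criterion \cite{Mi}.

\begin{proposition}\label{dual}
If $J$ is balanced, then $\cC(J)=V(J)$. In general, $\cC(J)=0$ if and only if $J$ is stably balanced.
\end{proposition}

\begin{proof}
Let $\omega$ be balanced and $\beta\in\cC(J)$. For an $(n-1,n-1)$-form $\Psi$, both forms $\omega^{n-1}\pm s\Psi$ are positive for small $s>0$. Since $\langle\beta,\omega^{n-1}\rangle=0$, we get $\langle\beta,\Psi\rangle=0$. For arbitrary $\Psi$, apply this to $\Psi-(R+H)Q_J\Psi$ to obtain $\langle\beta,\Psi\rangle=\langle\beta,HQ_J\Psi\rangle$. So $\beta$ is smooth and lies in $V(J)$. By Lemma \ref{equiv}, a stably balanced $J$ therefore has $\cC(J)=0$.

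Conversely, let $\cC(J)=0$. Then $V(J)=0$, so the $d$-lemma holds and $S$ has closed values. Suppose that $J$ is not balanced. In the Fr\'echet space of real $(n-1,n-1)$-forms, the open cone of positive forms then misses the subspace of closed forms. By Hahn--Banach, some continuous functional $T$ is positive on the cone and zero on the subspace. The current $T\circ(1-SQ_J)$ extends $T$ and vanishes on all closed $(2n-2)$-forms. It is a nonzero element of $\cC(J)$, a contradiction.
\end{proof}

\begin{proposition}\label{apriori}
There are $\delta,C>0$ and finitely many forms $\Psi_j\in A^{2n-2}$ with the following property. If $\|J'-J\|_\gamma<\delta$ and $\beta\in\cC(J')$, then
\begin{equation}\label{est}
|\langle\beta,\Psi\rangle|\leq C\,\fm(\beta)\|\Psi\|_\gamma\quad\text{for all }\Psi\in A^{2n-2},
\qquad\text{where }\ \fm(\beta)=\sum_j|\langle\beta,\Psi_j\rangle|.
\end{equation}
\end{proposition}

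\begin{proof}
Let $\Psi_0$ be a positive $(n-1,n-1)$-form for $J$, and let the other $\Psi_j$ form a basis of $L\cH$. Suppose $\|\Psi\|_\gamma\leq\delta$. Then $\|Q_{J'}(\Psi_0\pm\Psi)\|_\gamma\leq C\delta$. Proposition \ref{series} gives $\rho_\pm$ with $\|\rho_\pm\|_\gamma\leq C\delta$ such that $\Psi_0\pm\Psi-S\rho_\pm$ has type $(n-1,n-1)$ for $J'$. This form is uniformly within $C\delta$ of $\Psi_0$, so it is positive for $J'$ if $\delta$ is small. As $R\rho_\pm$ is exact,
\[
0\leq\langle\beta,\Psi_0\rangle\pm\langle\beta,\Psi\rangle-\langle\beta,LH\rho_\pm\rangle .
\]
Hence $|\langle\beta,\Psi\rangle|\leq C\fm(\beta)$, and \eqref{est} follows by scaling.
\end{proof}

\begin{corollary}\label{compact}
Suppose that $\|J_l-J\|_\gamma\to0$ and $\cC(J_l)\neq0$ for all $l$. Along a subsequence there are $\beta_l\in\cC(J_l)$, uniformly bounded as functionals for $\|\cdot\|_\gamma$, which converge weakly to a nonzero $\beta\in\cC(J)$. In particular, being stably balanced is an open condition in the $C^{0,\gamma}$-topology.
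\end{corollary}

\begin{proof}
By \eqref{est} we may normalize $\fm(\beta_l)=1$ and pass to a weak limit $\beta$. It is exact and $\fm(\beta)=1$. If $\Omega$ is positive for $J$, then $P_{J_l}\Omega$ is positive for $J_l$ when $l$ is large, and it tends to $\Omega$ in $C^{0,\gamma}$. So $\langle\beta,\Omega\rangle=\lim\langle\beta_l,P_{J_l}\Omega\rangle\geq0$. The last assertion follows from Proposition \ref{dual}.
\end{proof}

\subsection{Proof for the stability criterion}

\begin{proof}[Proof of Theorem \ref{mainA}]
Assume (1), and apply Proposition \ref{series} to $\Psi=\omega^{n-1}$. Since $Q_{J'}\Psi=(Q_{J'}-Q_J)\Psi$, we have $\|S\rho\|_\gamma\leq C\|J'-J\|_\gamma$. The form $\omega^{n-1}-S\rho$ is closed and of type $(n-1,n-1)$ for $J'$. It is positive when $\|J'-J\|_\gamma$ is small, and its root is the required $\omega'$. This proves (2) and the assertions on $\omega'$. Nearby structures are stably balanced by Corollary \ref{compact}. Clearly (2) implies (3).

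Now suppose that (1) fails, and choose $0\neq\beta\in V(J)$ by Lemma \ref{equiv}. Using a $J$-Hermitian metric $g$, write $\beta(u,v)=g(Yu,v)$. Then $Y$ is skew-symmetric and $YJ=-JY$. For small real $t$, the symmetric endomorphism $W_t=(1+t^2Y^2)^{1/2}$ commutes with $J$ and $Y$. Put
\[
J_t=JW_t+tY.
\]
Then $J_t^2=-W_t^2+t^2Y^2=-1$. The endomorphism $YJW_t$ is skew-symmetric, so
\[
\beta(v,J_tv)=g(Yv,JW_tv)+t\,|Yv|_g^2=t\,|Yv|_g^2 .
\]
Thus for $t\neq0$ the form $t^{-1}P_{J_t}\beta$ is semi-positive and not identically zero. Therefore $\int_M\beta\w\omega_t^{n-1}\neq0$ for every positive $(1,1)$-form $\omega_t$ of $J_t$. As $\beta$ is exact, no such $\omega_t$ is balanced, and (3) fails.
\end{proof}

Without the $d$-lemma, a given family may still be balanced for a first-order reason. The next statement is a partial converse to the necessary conditions in \cite{Sf,HMT}.

\begin{proposition}\label{first}
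Let $J_t$ be a smooth family with one real parameter, with $J_0$ balanced, and put $\dot P=\frac{d}{dt}P_{J_t}|_{t=0}$. Suppose that for each nonzero $\beta\in V(J_0)$ there is a balanced metric $\omega$ of $J_0$ with $\int_M\dot P\beta\w\omega^{n-1}<0$. Then $J_t$ is stably balanced for all small $t\neq0$.
\end{proposition}

\begin{proof}
Otherwise $\cC(J_{t_l})\neq0$ for some $t_l\to0$ of constant sign $s=\pm1$. Corollary \ref{compact} and Proposition \ref{dual} give $\beta_l\in\cC(J_{t_l})$ converging to a nonzero $\beta\in V(J_0)$. Choose $\omega$ for $s\beta$ and put $\Omega=\omega^{n-1}$. Since $\langle\beta_l,\Omega\rangle=0$, for large $l$ we have
\[
0\leq\Big\langle\beta_l,\frac{P_{J_{t_l}}\Omega-\Omega}{|t_l|}\Big\rangle\longrightarrow\int_M\dot P(s\beta)\w\Omega<0,
\]
which is absurd.
\end{proof}

\section{Generic stability of balanced structures}

This section proves Theorem \ref{mainB}. Write $m=2n$ and $k=m-2\geq4$. The construction depends on a small number $\e>0$, and we put
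\begin{equation}\label{scales}
\kappa=\frac{\e^2}{4m},\qquad \theta=\e^3,\qquad \tau=\theta^{13},\qquad \ell=\theta^{14m-13}.
\end{equation}
Here $\ell$ will be the spacing of the tubes and $\ell\tau=\e^{84n}$ their thickness. All constants are independent of $\e$ and of $t\in B$.

\subsection{Construction of the perturbation}

Fix finitely many smooth maps $x_a:M\to\R^m$ and compact sets $W_a\subset M$, such that $x_a$ is an oriented chart near $W_a$ and identifies $W_a$ with the closed ball of radius $3$. We require that the open unit balls $U_a\subset W_a$ cover $M$.

For a bivector $\pi$ of $\R^m$, define the $k$-form $\pi^\flat$ by
\[
b\w\pi^\flat=b(\pi)\,dx^1\w\cdots\w dx^m\quad\text{for all $2$-forms }b.
\]
A \emph{complex line} for $J$ will mean a bivector $v\w Jv\neq0$. Its image under $\flat$ is a semi-positive $(n-1,n-1)$-form. The decomposable bivectors of norm one form a compact manifold of dimension $2k$. Choose in it a $\theta$-dense set $\cN$ with at most $C\theta^{-2k}$ elements. The next lemma, proved in Appendix \ref{appA}, says that nearly complex planes surround each complex one.

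\begin{lemma}\label{hull}
Let $\e$ be small and let $\pi_0$ be a decomposable bivector of norm one. Every bivector $\pi$ with $|\pi-\pi_0|\leq2\kappa$ is a sum $\sum c_j\pi_j$ with
\[
c_j\geq0,\qquad\sum c_j\leq2,\qquad\pi_j\in\cN,\qquad|\pi_j-\pi_0|\leq7\e .
\]
\end{lemma}

For $\pi\in\cN$ write $\pi^\flat$ as the product of $k$ orthonormal linear forms. Composing them with $x_a$, we get for each index $i=(a,\pi)$ a map $F_i:M\to\R^k$ with
\[
dF_i^1\w\cdots\w dF_i^k=\pi^\flat\quad\text{on }W_a.
\]
There are at most $C\theta^{-2k}$ indices, and the $F_i$ are uniformly bounded in $C^2$. The following lemma, proved in Appendix \ref{appB}, is the only place where $n\geq3$ is needed.

\begin{lemma}\label{sep}
For small $\e$ there are smooth maps $h_i:M\to\R^k$ with $|\nabla^jh_i|\leq C\theta\ell^{1-j}$ for $j=0,1,2$, such that, with $G_i=(F_i+h_i)/\ell$, the sets
\[
E_i=\{y\in M:\ \operatorname{dist}(G_i^\nu(y),\Z)\leq2\tau\ \text{ for }\nu=1,\dots,k\}
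\]
are pairwise disjoint.
\end{lemma}

For $i=(a,\pi)$ and $y\in W_a$, define the decomposable bivector $\pi_i(y)$ by
\begin{equation}\label{plane}
\bigwedge_{\nu=1}^kd(F_i^\nu+h_i^\nu)(y)=\pi_i(y)^\flat;\qquad\text{then }\ |\pi_i(y)-\pi|\leq C\theta .
\end{equation}
Let $p_i(y)$ be the Euclidean orthogonal projection onto its plane, so that $|\nabla p_i|\leq C/\ell$. Put $Y_{i,t}=(1-p_i)J_tp_i$. It vanishes exactly where this plane is $J_t$-invariant.

We use three cut-off functions, all with values in $[0,1]$.
\begin{itemize}
\item The function $\mu_i$ is supported in $E_i$ and in the interior of $W_a$, and $|\nabla\mu_i|\leq C/(\ell\tau)$. It equals $1$ at the points of $W_a$ where $|x_a|\leq2$ and all $G_i^\nu$ are within $\tau$ of $\Z$. We obtain it by multiplying a periodic function of $G_i$ by a fixed cut-off on $W_a$.
\item The fixed function $\zeta$ equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$.
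\item The fixed function $\lambda\in C^\infty(B)$ equals $0$ on $B_0$ and $1$ outside a compact set $B_1$ over which $J_t$ is stably balanced. It exists by Corollary \ref{compact}.
\end{itemize}
With a constant $A\geq1$ to be fixed in the proof of Proposition \ref{average}, define
\begin{equation}\label{pert}
\hat J_t=J_t-\lambda(t)\sum_i\mu_i\,\zeta\Big(\frac{|Y_{i,t}|^2}{A^2\e^2}\Big)Y_{i,t},
\qquad J'_t=\hat J_t\big(-\hat J_t^{\,2}\big)^{-1/2}.
\end{equation}
Here $|Y_{i,t}|$ is the Hilbert--Schmidt norm in the chart. At each point at most one summand is nonzero, and it has norm at most $2A\e$. So $-\hat J_t^{\,2}=1+O(\e)$, and its inverse square root is defined by the binomial series. Thus $J'_t$ is a smooth family of almost complex structures, equal to $J_t$ over $B_0$, and it preserves every subspace that $\hat J_t$ preserves. The bounds above give
\[
\|J'_t-J_t\|_{C^0}\leq C\e,\qquad\|J'_t-J_t\|_{C^1}\leq\frac{C\e}{\ell\tau}+\frac C\ell\leq\frac{C\e}{\ell\tau}.
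\]
By interpolation and $\gamma\leq\frac1{100n}$,
\begin{equation}\label{close}
\|J'_t-J_t\|_\gamma\leq C\e^{1-84n\gamma}\leq C\e^{1/10}.
\end{equation}

The set $\{J_t:t\in B\}$ is compact in $C^{0,\gamma}$. Cover it by finitely many of the neighborhoods in Proposition \ref{apriori}, and collect their forms $\Psi_j$ into one seminorm $\fm$. By \eqref{close}, for small $\e$ the estimate \eqref{est} holds for all $t\in B$ and all $\beta\in\cC(J'_t)$, with $C$ and $\fm$ independent of $\e$ and $t$.

\subsection{Positivity of regularized currents}

In this subsection we fix $t$ with $\lambda(t)=1$ and drop it from the notation. We assume that
\begin{equation}\label{norm}
\beta\in\cC(J'),\qquad\fm(\beta)=1,\qquad\text{so that }\ |\langle\beta,\Psi\rangle|\leq C\|\Psi\|_\gamma .
\end{equation}
Given a constant $C_0$ and a point $x\in U_a$, call a smooth function $\chi$ on $W_a$ \emph{admissible at $x$} if $\chi\geq0$, its support lies within $C_0\theta$ of $x$, and $|\nabla^j\chi|\leq C_0\theta^{-m-j}$ for $j=0,1,2$.

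\begin{proposition}\label{average}
There is a choice of $A$ such that the following holds for every $C_0$ and all sufficiently small $\e$. Let $x\in U_a$, let $\pi_0$ be a complex line of norm one for $J(x)$, and let $\chi$ be admissible at $x$. Then
\[
\langle\beta,\chi\,\pi^\flat\rangle\geq-C\theta^{10}
\quad\text{for every constant bivector $\pi$ with }|\pi-\pi_0|\leq2\kappa .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{hull}, it suffices to prove the inequality for $\pi\in\cN$ with $|\pi-\pi_0|\leq7\e$. Let $i=(a,\pi)$, and write $F,h,G$ for $F_i,h_i,G_i$.

Choose a smooth $1$-periodic function $\phi\geq0$ of mean $1$, supported within $\tau$ of $\Z$, with $\phi\leq C\tau^{-1}$ and $|\phi'|\leq C\tau^{-2}$. Its primitive $\Phi(s)=\int_0^s\phi$ satisfies $|\Phi(s)-s|\leq1$. On $W_a$ put
\[
\tilde F^\nu=\ell\,\Phi(G^\nu),\qquad
\Omega=d\tilde F^1\w\cdots\w d\tilde F^k=\Big(\prod_\nu\phi(G^\nu)\Big)\pi_i^\flat .
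\]

We claim that $\chi\Omega$ is a semi-positive $(n-1,n-1)$-form for $J'$. Let $y$ be a point where it is nonzero. By \eqref{plane} and $\theta=\e^3$, for small $\e$ we have
\[
|\pi_i(y)-\pi_0|\leq8\e,\qquad|J(y)-J(x)|\leq\e .
\]
The plane of $\pi_0$ is $J(x)$-invariant. Hence $|Y_i(y)|\leq A\e$, for a constant $A$ depending only on $m$ and on a bound for the $J_t$ in the charts. This is our choice of $A$. Also $\mu_i(y)=1$, while all other $\mu_j$ vanish at $y$ by Lemma \ref{sep}. So $\hat J=J-(1-p_i)Jp_i$ at $y$, and this endomorphism preserves the plane of $\pi_i(y)$. Therefore $J'(y)$ preserves it too. The pair $(J'(y),\pi_i(y))$ is within $O(\e)$ of $(J(x),\pi_0)$, so $\pi_i(y)$ has the orientation given by $J'(y)$. Thus it is a complex line for $J'(y)$, which proves the claim. Consequently
\begin{equation}\label{pos}
\langle\beta,\chi\Omega\rangle\geq0.
\end{equation}

Next, a telescoping sum gives $\Omega-\pi^\flat=d\Gamma$, where
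\[
\Gamma=\sum_{\nu=1}^k(-1)^{\nu-1}(\tilde F^\nu-F^\nu)\,
d\tilde F^1\w\cdots\w d\tilde F^{\nu-1}\w dF^{\nu+1}\w\cdots\w dF^k .
\]
We have $|\tilde F-F|\leq C\ell$, $|\nabla\tilde F|\leq C\tau^{-1}$ and $|\nabla^2\tilde F|\leq C\tau^{-2}\ell^{-1}$. It follows that $|\Gamma|\leq C\ell\tau^{-k}$ and $|\nabla\Gamma|\leq C\tau^{-k}$. Interpolating between $C^0$ and $C^1$ and using \eqref{scales},
\[
\|d\chi\w\Gamma\|_\gamma\leq C\theta^{-m-2}\tau^{-k}\ell^{1-\gamma}
=C\theta^{11-\gamma(14m-13)}\leq C\theta^{10}.
\]
Since $\beta$ vanishes on $d(\chi\Gamma)$, we conclude from \eqref{pos} and \eqref{norm} that
\[
\langle\beta,\chi\pi^\flat\rangle=\langle\beta,\chi\Omega\rangle+\langle\beta,d\chi\w\Gamma\rangle\geq-C\theta^{10}.\qedhere
\]
\end{proof}

We now regularize $\beta$ at the scale $\theta$. Embed $M$ in some $\R^N$, and for small $s\in\R^N$ let $f_s(x)$ be the point of $M$ nearest to $x+s$. Each $f_s$ is a diffeomorphism, $f_0$ is the identity, and $s\mapsto f_s(x)$ is a submersion. Fix a smooth probability density $\varrho$ supported in the unit ball of $\R^N$, and set
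\[
\beta_\theta=\int f_{\theta s}^*\beta\ \varrho(s)\,ds .
\]
This averaging operator commutes with $d$, and it has a smooth kernel by the submersion property. So $\beta_\theta$ is a smooth exact $2$-form. Let $\omega_J$ be the fundamental form of the $J$-invariant part of the fixed Riemannian metric.

\begin{proposition}\label{tame}
For small $\e$, at every point of $M$,
\[
P_J\beta_\theta\geq\big(c\kappa|\beta_\theta|-C\theta^{10}\big)\,\omega_J .
\]
\end{proposition}

\begin{proof}
Let $x\in U_a$, let $\pi_0$ be a complex line of norm one for $J(x)$, and let $|\pi-\pi_0|\leq\kappa$. Let $\sigma_1,\dots,\sigma_q$ be an orthonormal basis of $\Lambda^2\R^m$. In the chart,
\[
(df_{\theta s})_x\,\pi=\pi+\sum_\nu u_\nu(s)\sigma_\nu
=\sum_{\nu,\pm}w_{\nu,\pm}(s)\,(\pi\pm\kappa\sigma_\nu),
\qquad w_{\nu,\pm}=\frac1{2q}\Big(1\pm\frac{q\,u_\nu}{\kappa}\Big).
\]
The functions $u_\nu$ are $O(\theta)$ in $C^2$, and $\theta/\kappa=4m\e$. So the $w_{\nu,\pm}$ are non-negative and bounded in $C^2$. Let $\chi_{\nu,\pm}\,dy$ be the image of the measure $w_{\nu,\pm}\varrho\,ds$ under $s\mapsto f_{\theta s}(x)$.

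As $\theta\to0$, the maps $s\mapsto(f_{\theta s}(x)-x)/\theta$ converge smoothly on $\{|s|\leq2\}$, uniformly in $x\in\overline U_a$, to a compact family of surjective linear maps. Integration over their fibers is therefore uniformly bounded in $C^2$ on functions supported in the unit ball. After rescaling, this says that the $\chi_{\nu,\pm}$ are admissible at $x$, for a fixed $C_0$. By the definition of $\beta_\theta$ and Proposition \ref{average},
\[
\beta_\theta(x)(\pi)=\sum_{\nu,\pm}\big\langle\beta,\chi_{\nu,\pm}(\pi\pm\kappa\sigma_\nu)^\flat\big\rangle\geq-C\theta^{10}.
\]
Minimizing over the ball $|\pi-\pi_0|\leq\kappa$ gives $\beta_\theta(x)(\pi_0)\geq\kappa|\beta_\theta(x)|-C\theta^{10}$ in the Euclidean norm. This holds for every complex line $\pi_0$ of norm one, and all the norms involved are uniformly equivalent.
\end{proof}

\subsection{Proof for generic stability}

The last step is a quantitative form of the fact that a compact manifold has no exact taming form, which Sullivan \cite{Su} used to produce complex cycles.

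\begin{proof}[Proof of Theorem \ref{mainB}]
Take the family \eqref{pert}. In view of \eqref{close}, it remains to show that every $J'_t$ is stably balanced when $\e$ is small. For $t$ in the compact set $B_1$ this follows from Corollary \ref{compact}. Let $t\notin B_1$, so that $\lambda(t)=1$, and suppose that $J'_t$ is not stably balanced. By Proposition \ref{dual} and \eqref{est}, there is a current $\beta$ as in \eqref{norm}.

If a real $2$-form $b=T+\sigma+\bar\sigma$ has $(2,0)$-part $\sigma$ and $(1,1)$-part $T\geq0$, then
\begin{equation}\label{pf}
b^n=\sum_{0\leq 2j\leq n}\frac{n!}{j!\,j!\,(n-2j)!}\;T^{n-2j}\w\sigma^j\w\bar\sigma^j\geq T^n,
\end{equation}
since every term is non-negative. With the constants of Proposition \ref{tame}, let
\[
M_1=\{c\kappa|\beta_\theta|\geq2C\theta^{10}\}.
\]
On $M_1$, that proposition and \eqref{pf} give $\beta_\theta^n\geq(c\kappa|\beta_\theta|/2)^n\omega_J^n$. Outside $M_1$ we have $|\beta_\theta|\leq C\theta^{10}/\kappa$. As $\beta_\theta$ is exact, $\int_M\beta_\theta^n=0$. Therefore
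\[
\kappa^n\int_{M_1}|\beta_\theta|^n\leq C\Big(\frac{\theta^{10}}\kappa\Big)^n,
\qquad\text{and so}\qquad\|\beta_\theta\|_{L^n(M)}\leq\frac{C\theta^{10}}{\kappa^2}\leq C\theta .
\]
The finitely many forms $\Psi_j$ defining $\fm$ are smooth and independent of $\e$. Hence $\|(f_{\theta s})_*\Psi_j-\Psi_j\|_\gamma\leq C\theta$, and \eqref{norm} gives $\fm(\beta-\beta_\theta)\leq C\theta$. Altogether
\[
1=\fm(\beta)\leq\fm(\beta-\beta_\theta)+\fm(\beta_\theta)\leq C\theta .
\]
The constant does not depend on $t$, $\beta$ or $\e$, so this is impossible for small $\e$.
\end{proof}

The perturbation \eqref{pert} is large in $C^1$, and our method does not decide whether this can be avoided.

\begin{conjecture}\label{conj}
On a compact manifold of real dimension $2n\geq6$, the stably balanced structures are dense among all almost complex structures in the $C^\infty$-topology.
\end{conjecture}

\appendix

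\section{Proof of Lemma \ref{hull}}\label{appA}

Choose an orthonormal basis $e_1,\dots,e_m$ with $\pi_0=e_1\w e_2$. The convex hull of the bivectors $\pi_0\pm\e^2e_i\w e_j$, $i<j$, is a cross-polytope in a space of dimension less than $m^2$. So it contains the ball of radius $\e^2/m$ about $\pi_0$. For $i\leq2$ these bivectors are decomposable. For $i\geq3$,
\[
\pi_0\pm\e^2e_i\w e_j=\tfrac12(e_1+\e e_i)\w(e_2\pm\e e_j)+\tfrac12(e_1-\e e_i)\w(e_2\mp\e e_j).
\]
Hence the ball lies in the convex hull of finitely many decomposable bivectors $\pi'$ with $|\pi'-\pi_0|\leq3\e$. In particular $|\pi'|\leq2$.

For each $\pi'$ choose $\pi''\in\cN$ within $\theta$ of $\pi'/|\pi'|$. Then $|\pi''-\pi_0|\leq6\e+\theta\leq7\e$. Replacing $\pi'$ by $|\pi'|\pi''$ moves it by at most $2\theta$. By comparison of support functions, the new convex hull contains the ball about $\pi_0$ of radius $\e^2/m-2\theta$, which is at least $2\kappa$ for small $\e$. \qed

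\section{Proof of Lemma \ref{sep}}\label{appB}

We use the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $P$ and is mutually independent of all but at most $\Delta$ of the others. If $eP(\Delta+1)\leq1$, then with positive probability none of them occurs.

Let $\Sigma\subset M$ be a maximal $\ell$-separated set. The closed balls $D_z$ of radius $\ell$ about the points $z\in\Sigma$ cover $M$, and any ball of radius $6\ell$ contains at most $C$ points of $\Sigma$. Choose functions $\psi_z$ equal to $1$ on $D_z$, supported in the open ball of radius $2\ell$ about $z$, with $|\nabla^j\psi_z|\leq C\ell^{-j}$ for $j\leq2$. Put
\[
h_i=\ell\sum_{z\in\Sigma}v_{i,z}\psi_z,
\]
where the $v_{i,z}$ are independent and uniformly distributed in $[-\theta,\theta]^k$. For every outcome, $h_i$ satisfies the required bounds and $|\nabla G_i|\leq C/\ell$.

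Let $\mathcal E_z$ be the event that two different sets $E_i$, $E_j$ meet inside $D_z$. Fix an $\ell\tau$-dense subset of $D_z$ with at most $C\tau^{-m}$ points. If $\mathcal E_z$ occurs, then at one of these points $y$, and for some $i\neq j$, all components of $G_i(y)$ and $G_j(y)$ are within $C\tau$ of $\Z$.

Fix $y,i,j$ and condition on all variables except $v_{i,z}$ and $v_{j,z}$. Since $\psi_z(y)=1$, these $2k$ components are then independent, and each is uniform on an interval of length $2\theta<1$. So they are all within $C\tau$ of $\Z$ with probability at most $C(\tau/\theta)^{2k}$. There are at most $C\theta^{-4k}$ pairs $(i,j)$. As $m=k+2$ and $k\geq4$,
\[
\operatorname{Prob}(\mathcal E_z)\leq C\theta^{-4k}\,\tau^{-m}\Big(\frac\tau\theta\Big)^{2k}
=C\theta^{-6k}\tau^{k-2}=C\theta^{7k-26}\leq C\theta^2 .
\]

The event $\mathcal E_z$ depends only on the variables $v_{i,z'}$ with $\operatorname{dist}(z,z')<3\ell$. It is therefore mutually independent of all events $\mathcal E_{z''}$ with $\operatorname{dist}(z,z'')\geq6\ell$, that is, of all but at most $C$ of them. For small $\e$ the local lemma gives an outcome in which no $\mathcal E_z$ occurs, and then the $E_i$ are pairwise disjoint. \qed

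\begin{thebibliography}{99}
\bibitem{AB} L. Alessandrini, G. Bassanelli, \emph{Small deformations of a class of compact non-K\"ahler manifolds}, Proc. Amer. Math. Soc. 109 (1990), 1059--1062.
\bibitem{AS} N. Alon, J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.
\bibitem{AU} D. Angella, L. Ugarte, \emph{On small deformations of balanced manifolds}, arXiv:1502.07581.
\bibitem{CZ} S. Chen, F. Zheng, \emph{The verification of the Streets--Tian conjecture}, arXiv:2612.28035.
\bibitem{DS} S. Daneri, L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.
\bibitem{Do} S. K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in: Inspired by S. S. Chern, World Scientific, 2006, 153--172.
\bibitem{FY} J. Fu, S.-T. Yau, \emph{A note on small deformations of balanced manifolds}, C. R. Math. Acad. Sci. Paris 349 (2011), 793--796.
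\bibitem{HMT} R. Hind, C. Medori, A. Tomassini, \emph{Families of almost complex structures and transverse $(p,p)$-forms}, arXiv:2109.10939.
\bibitem{KS} K. Kodaira, D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960), 43--76.
\bibitem{LRY} K. Liu, S. Rao, X. Yang, \emph{Quasi-isometry and deformations of Calabi--Yau manifolds}, Invent. Math. 199 (2015), 423--453.
\bibitem{LS} K. Liu, Y. Shen, \emph{Sections of Hodge bundles II: Deformation of $(p,p)$-classes and applications to K\"ahler geometry}, arXiv:2602.13951.
\bibitem{Ma} L. H. Mayther, \emph{Relative $h$-principles for closed stable forms}, preprint, 2023.
\bibitem{Mi} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982), 261--295.
\bibitem{RWZ} S. Rao, X. Wan, Q. Zhao, \emph{Power series proofs for local stabilities of K\"ahler and balanced structures with mild $\p\db$-lemma}, arXiv:1609.05637.
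\bibitem{RWZ2} S. Rao, X. Wan, Q. Zhao, \emph{On local stabilities of $p$-K\"ahler structures}, arXiv:1801.01031.
\bibitem{RZ} S. Rao, R. Zhang, \emph{On extension of closed complex (basic) differential forms: (basic) Hodge numbers and (transversely) $p$-K\"ahler structures}, arXiv:2204.06870.
\bibitem{Sf} T. Sferruzza, \emph{Deformations of balanced metrics}, arXiv:2105.13051.
\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.
\bibitem{Ta} M. E. Taylor, \emph{Partial differential equations III}, 2nd ed., Springer, 2011.
\bibitem{UV} L. Ugarte, R. Villacampa, \emph{Balanced Hermitian geometry on $6$-dimensional nilmanifolds}, Forum Math. 27 (2015), 1025--1070.
\bibitem{Wu} C.-C. Wu, \emph{On the geometry of superstrings with torsion}, Ph.D. thesis, Harvard University, 2006.
\end{thebibliography}

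\end{document}
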